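# Genuine equivariant Weiss calculus for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an orthogonal and a unitary calculus for every compact Lie group $G$. Its $n$-homogeneous functors are classified by genuine $G$-spectra parametrized over $B_GO(n)$, respectively $B_GU(n)$, with no connectivity hypothesis. We compute all derivatives of $B_GO(-)$ and $B_GU(-)$. For finite $G$ we prove that their towers converge, with an explicit rate.

## 1. Introduction

### Previous results

Weiss's calculus [W] resolves a functor on inner product spaces by a tower with layers $\Omega^\infty(S^{nV}\wedge\Theta^n)_{hO(n)}$. Arone [A] computed the spectra $\Theta^n$ for $BO(-)$ and $BU(-)$.

Tynan [Ty] and Taggart [Ta] constructed versions equivariant under complex conjugation. Yavuz [Y] constructed a genuine calculus for $G=C_2$. Bhattacharya and Hu [BH] constructed approximations indexed by representations $\alpha$ of any finite group. Their classification of layers assumes that $\alpha$ is a sum of one-dimensional representations and that the derivative is uniformly bounded below. It uses spectra indexed on the universe generated by one-dimensional representations. These spectra are genuine only for elementary abelian 2-groups in the real case, and only for abelian groups in the complex case.

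Both [Y] and [BH] identify the same obstacle: Weiss's cofibre sequence relating successive derivatives exists only in one-dimensional directions. Bhattacharya and Hu ask for

1. a calculus whose layers are classified by genuine $G$-spectra;
2. an extension to compact Lie groups;
3. the derivatives of $B_GO$ and $B_GU$, with a view to enumerating equivariant vector bundles.

We solve these three problems.

### Results

Let $\Bbbk=\mathbb R$ or $\mathbb C$, and let $G$ be a compact Lie group with complete universe $\mathcal U$. Subgroups are closed. Representations are finite-dimensional $\Bbbk$-inner product spaces. Write $|V|=\dim_\Bbbk V$, write $W-V$ for an orthogonal complement, and write $L(V,W)$ for the space of linear isometric embeddings. Put $\alpha V=\operatorname{Hom}(\alpha,V)$ and $nV=\operatorname{Hom}(\Bbbk^n,V)$.

A *$G$-functor* is a continuous functor $F$ from inner product spaces and isometric embeddings to $G$-spaces. If $V$ is a representation of $H\le G$, then $F(V)$ has a diagonal $H$-action. So $F$ gives a family of functors on $H$-representations, compatible with restriction, as in [BH]. A map is an *equivalence* if it is a weak equivalence on every $F(V)^H$.

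Call $F$ *$n$-polynomial* if
$$F(V)\longrightarrow \tau_\alpha F(V)=\operatorname*{holim}_{0\ne A\subset\alpha}F(V\oplus A)$$
is an $H$-equivalence for all $H\le G$ and all $H$-representations $V,\alpha$ with $|\alpha|>n$. The limit is over the topological poset of all nonzero subspaces, invariant or not.

**Theorem A.** *The universal map from $F$ to an $n$-polynomial functor is $F\to T_nF$, where*
$$T_nF(V)=\operatorname*{hocolim}_{U\subset\mathcal U}\ \operatorname*{holim}_{A\subset U,\ |A|\le n}F\big(V\oplus(U-A)\big).$$
*Here $U$ runs over finite-dimensional subrepresentations. The functor $T_n$ preserves finite homotopy limits and filtered homotopy colimits, and commutes with restriction to subgroups.*

For trivial $G$ this is a non-iterative formula for Weiss's tower. For pointed $F$ let $D_nF$ be the fibre of $T_nF\to T_{n-1}F$. Call $F$ *$n$-homogeneous* if it is $n$-polynomial and $T_{n-1}F\simeq *$.

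Let $O_n$ be the isometry group of $\Bbbk^n$, and put $\Pi=G\times O_n$. Let $\mathcal C_n$ be the ∞-category of $O_n$-free genuine $\Pi$-spectra. Equivalently, these are genuine $G$-spectra parametrized over $B_GO_n$. In §6 we attach to $F$ a derivative $\Theta^nF\in\mathcal C_n$. Its restriction to the graph of $\alpha\colon H\to O_n$ is the genuine $H$-spectrum $\Theta^\alpha F$ formed by the fibres of $F\to\tau_\alpha F$.

**Theorem B.** *For $n\ge1$, the assignment*
$$\Theta\longmapsto\Big(V\mapsto\Omega^\infty\big((S^{nV}\wedge\Theta)/O_n\big)\Big)$$
*is an equivalence from $\mathcal C_n$ to the ∞-category of pointed $n$-homogeneous $G$-functors, with inverse $\Theta^n$. For every pointed $F$ there is a natural equivalence*
$$D_nF(V)\simeq\Omega^\infty\big((S^{nV}\wedge\Theta^nF)/O_n\big).$$

Let $B(V)=\mathrm{Gr}_{|V|}(V\oplus\mathcal U)$, pointed by $V$. This is $B_GO(V)$ or $B_GU(V)$. Let $L_\alpha$ be the unreduced suspension of the realization of the topological poset of proper orthogonal decompositions of $\alpha$. Let $\mathrm{Ad}_\alpha$ be the space of skew-adjoint operators on $\alpha$. For $\alpha=\Bbbk^n$ write $L_n$ and $\mathrm{Ad}_n$.

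**Theorem C.** *For every compact Lie group $G$ and every nonzero $G$-representation $\alpha$, there is an equivalence of genuine $G$-spectra*
$$\Theta^\alpha B\simeq \mathrm{Map}(L_\alpha,\Sigma^\infty S^{\mathrm{Ad}_\alpha}).$$
*Moreover $\Theta^nB\simeq (E_GO_n)_+\wedge \mathrm{Map}(L_n,\Sigma^\infty S^{\mathrm{Ad}_n})$ in $\mathcal C_n$.*

For trivial $G$ this is Arone's theorem, which our proof does not use.

Let $\bar B(V)=\operatorname{hocolim}_U L(U,V\oplus U)$, the fibre of $B(V)\to T_0B(V)$. Write $\langle\beta,W\rangle_K=\dim_{\mathbb R}\operatorname{Hom}_K(\beta,W)$.

**Theorem D.** *Let $G$ be finite and let $r\ge2$ be an integer. Suppose $\langle\beta,V\rangle_K\ge r|\beta|$ for all $K\le G$ and all $K$-representations $\beta$. Then $\bar B(V)\to T_n\bar B(V)$ is $\big((r-1)(n+1)+1\big)$-connected on all fixed point spaces. In particular, the tower converges if $V$ contains $\mathbb R[G]^2$ in the real case, or $\mathbb C[G]$ in the complex case.*

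Our tower differs from that of [BH]. It is indexed by integers, and its $n$-th layer combines all $n$-dimensional representations of all subgroups. We do not address their conjecture on $B_G\mathrm{Top}$, and we claim convergence only for finite groups.

## 2. Conventions and standard tools

We use the projective model structure on $G$-functors, and work in its underlying ∞-category when convenient. Homotopy limits and colimits are computed on the spaces $F(V)^H$. The cells are $G\times_HL(A,-)\times D^k$, and we call $|A|$ the *rank* of such a cell.

Let $\mathrm{Nat}(X,F)$ be the $G$-space of natural transformations, pointed when $X$ and $F$ are pointed. Put $[X,F](V)=\mathrm{Nat}(X,F(V\oplus-))$. This is corepresented by
$$X\langle V\rangle(W)=\{(i,x): i\in L(V,W),\ x\in X(W-iV)\},$$
with the base point section collapsed in the pointed case.

A $G$-vector bundle $\xi$ over a finite $G$-complex $M$ gives a finite cell complex $L_\xi(W)=\{(x,i):i\in L(\xi_x,W)\}$, with one cell for each cell of $M$. The space $\mathrm{Nat}(L_\xi,F)$ is the section space $\Gamma(M;F(\xi))$. Compact smooth $G$-manifolds are finite $G$-complexes [I]. Hence restriction to subgroups preserves finite cell complexes.

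Let $D_\alpha(W)$ be the unit ball of $\alpha W$ in the operator norm. Identify $S_\alpha=D_\alpha/\partial D_\alpha$ with $W\mapsto S^{\alpha W}$ by radial rescaling. As in [W, §4], and as recalled in §4 below, $\tau_\alpha F=[\partial D_\alpha,F]$. For pointed $F$, the fibre of $F\to\tau_\alpha F$ is therefore $F^{(\alpha)}=[S_\alpha,F]$.

*Stable $G$-functors* are obtained from pointed ones by inverting the representation spheres of $G$. Their value at an $H$-representation is a genuine $H$-spectrum.

We use the following standard facts.

**(F) Freudenthal** [M, IX.1.4]. Let $Y$ be a pointed $G$-complex with each $Y^K$ being $c(K)$-connected. On $K$-fixed points, the connectivity of $Y\to\Omega^U\Sigma^UY$ is at least the minimum of $2c(K)+1$ and the numbers $c(K')$ for $K'<K$ with $U^{K'}\ne U^K$.

**(S) Stable theory** [LMS]. Induction and coinduction agree naturally up to smashing with a representation sphere (the Wirthmüller isomorphism). The same holds for stable functors, by applying this to the groups $G\times O_m$. The geometric fixed point functors $\Phi^K$ jointly detect equivalences and connectivity. They commute with suspension spectra, smash products and duals of finite spectra. The functor $\Phi^G$ kills spectra induced from proper subgroups.

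**(V) Semialgebraic sets.** Compact semialgebraic $G$-pairs are finite $G$-CW pairs [PS]. This applies to one-point compactifications $Y^+$ of locally closed semialgebraic $G$-sets. A proper semialgebraic $G$-map between such sets, whose fibre over each $x$ is $G_x$-contractible, induces a $G$-equivalence on one-point compactifications. This follows from Smale's Vietoris theorem [Sm], applied to each fixed set.

## 3. Almost regular representations

Choose a faithful real representation $E$ of $G$, and put
$$U_1=\Bbbk\otimes_{\mathbb R}(E\oplus\mathbb R^{\dim E+2}),\qquad U_j=U_1^{\otimes j},\qquad d_j(K)=\dim_{\mathbb R}U_j^K\ \ge 2^j .$$
An invariant unit vector gives inclusions $U_j\subset U_{j+1}$. The union is a complete universe, which we take to be $\mathcal U$. For subgroups we use the restricted sequence.

The next lemma says that $U_j$ behaves like a multiple of the regular representation, uniformly over all subgroups.

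**Lemma 3.1.**

(a) *For every $K$-representation $\beta$, we have $\langle\beta,U_j\rangle_K\le|\beta|\,d_j(K)$.*

(b) *Fix a $G$-representation $U$ and $\epsilon>0$. For all large $j$, we have $\langle\beta,U_j\rangle_K\ge(|\beta|-\epsilon)d_j(K)$ for all $K\le G$ and all $K$-subrepresentations $\beta\subset U$.*

*Proof.* The character $\chi$ of $U_1$ is positive and attains its maximum only at $1$. Let $m_{j,K}$ be the probability measure on $K$ proportional to $\chi^j$ times Haar measure. Then
$$\langle\beta,U_j\rangle_K/d_j(K)=\int\operatorname{Re}\chi_\beta\,dm_{j,K}.$$
This gives (a).

In (b) we have $0\le|\beta|-\operatorname{Re}\chi_\beta\le|U|-\operatorname{Re}\chi_U$. So it suffices to show that $m_{j,K}(K\setminus N)\to0$ uniformly in $K$, for each neighbourhood $N$ of $1$ in $G$.

Choose $0<a<b<\chi(1)$ with $\chi\le a$ outside $N$. Choose a neighbourhood $N'$ with $\chi>b$ on $N'^{-1}N'$, and cover $G$ by $s$ left translates of $N'$. One translate meets $K$ in Haar measure at least $1/s$. Translating by an element of $K$ shows that $K\cap\{\chi>b\}$ has Haar measure at least $1/s$. Hence $m_{j,K}(K\setminus N)\le s(a/b)^j$. ∎

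**Definition.** A map $f$ of $G$-functors has *order $\ge r$* if the following holds for every $c$ and every $\epsilon>0$, once $j$ is large. Whenever a $K$-representation $W$ contains a subrepresentation of $U_j|_K$ of codimension at most $c$ in $U_j$, the map $f(W)^K$ is $(r-\epsilon)d_j(K)$-connected. A pointed functor $N$ has order $\ge r$ if $*\to N$ does.

Since $d_j(K)\ge 2^j$, additive constants do not matter. In particular Lemma 3.1(b) holds with these $W$ in place of $U_j$. Lower bounds on order are preserved by homotopy cobase change and by restriction. They are also preserved by induction, since $(G\times_HY)^K$ is a bundle over $(G/H)^K$ with fibres $Y^{g^{-1}Kg}$.

**Lemma 3.2.** *Let $\alpha,U,V$ be $G$-representations.*

(a) *The map $\partial D_\alpha\langle V\rangle\to D_\alpha\langle V\rangle$ and the functor $S_\alpha\langle V\rangle$ have order $\ge|\alpha|$.*

(b) *The map*
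$$\mu\colon S^{\alpha U}\wedge S_\alpha\langle V\oplus U\rangle\to S_\alpha\langle V\rangle,\qquad(u,i,x)\mapsto(i|_V,\ iu+x),$$
*has order $\ge|\alpha|+1$.*

(c) *If a pointed cell complex $N$ has order $\ge n\ge1$, then $N\to\Omega^U\Sigma^UN$ has order $\ge2n$.*

*Proof.* (a) On $K$-fixed points we see the sphere bundle, disc bundle and Thom space of a vector bundle of dimension $\langle\alpha,W\rangle_K-\langle\alpha,V\rangle_K$. Apply Lemma 3.1(b).

(b) On fixed points, the source is the Thom space of the pullback of this bundle along $L(V\oplus U,W)^K\to L(V,W)^K$. The fibre $L(U,W-V)^K$ is an iterated bundle of spheres. Their dimensions are $\langle\lambda,W\rangle_K$ minus bounded constants, for irreducible $\lambda\subset U|_K$. So the fibre is $(1-\epsilon)d_j(K)$-connected for large $j$. Passing to Thom spaces adds the dimension of the vector bundle.

(c) Suppose $K'<K$ and $U^{K'}\ne U^K$. Then some nontrivial irreducible $\lambda\subset U|_K$ has a nonzero $K'$-fixed vector. Evaluation at this vector embeds $\operatorname{Hom}_K(\lambda,U_j)$ in $U_j^{K'}-U_j^K$. So $d_j(K')\ge(2-\epsilon)d_j(K)$ for large $j$, uniformly in $K$ and $K'$. Apply (F). ∎

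Part (b) holds for every direction $U$. It replaces the missing cofibre sequence.

## 4. The tower

Define
$$Z_n(U)(W)=\{f\in\operatorname{Hom}(U,W):\ \|f\|\le1,\ f\text{ is isometric on a subspace of codimension}\le n\}.$$
Restriction of linear maps gives $Z_n(U')\to Z_n(U)$ for $U\subset U'$. We need two descriptions of $Z_n(U)$.

*Flags.* We use the singular value decomposition, as in [W, Theorem 4.1]. Each $f$ is uniquely of the form
$$f=i\circ\sum_{s=0}^r t_s\,\mathrm{pr}_{U-A_s},$$
where $A_0\subsetneq\dots\subsetneq A_r\subset U$, $|A_r|\le n$, the point $t$ is interior to $\Delta^r$, and $i\in L(U-A_0,W)$. So $Z_n(U)$ is a finite cell complex. It is built from pieces $L_\xi\times\Delta^r$ with $r\le n$, where $\xi=U-A_0$ is a bundle over a flag manifold $\mathrm{Fl}$.

It follows that $[Z_n(U),F](V)$ is the homotopy limit in Theorem A. Since $Z_{|\alpha|-1}(\alpha)=\partial D_\alpha$, it also follows that $\tau_\alpha F=[\partial D_\alpha,F]$. Thus
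$$T_nF=\operatorname*{hocolim}_j\,[Z_n(U_j),F].$$

*Grassmannians.* The functor $Z_k(U)$ is obtained from $Z_{k-1}(U)$ by attaching the bundle with fibres $D_A\langle U-A\rangle$ over $A\in\mathrm{Gr}_k(U)$, along its subbundle with fibres $\partial D_A\langle U-A\rangle$. The characteristic map is $(A,i,g)\mapsto i\oplus g$. For pointed $F$ we obtain
$$D_nF(V)\simeq\operatorname*{hocolim}_j\ \Gamma\big(A\in\mathrm{Gr}_n(U_j);\ F^{(A)}(V\oplus(U_j-A))\big).\tag{1}$$

As $Z_n(U)$ is finite, $T_n$ preserves finite limits and filtered colimits. It commutes with restriction, with shifts $F\mapsto F(V\oplus-)$, and with $[X,-]$ for finite $X$.

**Lemma 4.1.** *$T_n$ inverts maps of order $\ge n+1$.*

*Proof.* Fix $H$ and an $H$-representation $V$. Give each flag manifold for $U_j$ an $H$-CW structure. The tangent space at a $K$-fixed flag embeds equivariantly in $\operatorname{Hom}(A_r,U_j)$. By Lemma 3.1(a), a cell $H/K\times D^k$ therefore has $k\le n\,d_j(K)$.

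Over this cell the given map is evaluated at $V\oplus(U_j-A_0)$. For large $j$ it is $(n+\frac12)d_j(K)$-connected there on $K$-fixed points. By induction over cells, the induced map on $[Z_n(U_j),-](V)^H$ is $(2^{j-1}-n)$-connected. Let $j\to\infty$. ∎

This kind of dimension count goes back to Weiss's erratum [W].

**Proof of Theorem A.** Suppose first that $F$ is $n$-polynomial. By the Grassmannian description, $[Z_k(U),F]\to[Z_{k-1}(U),F]$ is a base change of a map of section spaces over $\mathrm{Gr}_k(U)$. On the fibre at $A$ that map is $F\to\tau_AF$, evaluated at $V\oplus(U-A)$. For $k>n$ this is an equivalence for the stabilizer of $A$. Since $Z_{|U|}(U)=D_U$ is contractible, $F\simeq[Z_n(U),F]$. Hence $F\simeq T_nF$.

Now let $F$ be arbitrary. The $n$-polynomial functors are the local objects for the maps
$$G\times_H\big(\partial D_\alpha\langle V\rangle\to D_\alpha\langle V\rangle\big),\qquad|\alpha|>n.$$
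The small object argument constructs the localization $F\to F'$ as a transfinite composite of cobase changes of pushout products of these maps with $\partial D^k\to D^k$. Each step has order $\ge n+1$, by Lemma 3.2(a).

By Lemma 4.1 and preservation of filtered colimits, $T_nF\to T_nF'$ is an equivalence. By the first paragraph, so is $F'\to T_nF'$. Thus $T_nF\simeq F'$ under $F$. ∎

The proof also shows the following.

$(*)$ *A functor that preserves filtered colimits and inverts maps of order $\ge n+1$ inverts $F\to T_nF$.*

Since $T_n$ commutes with $\Omega^U$, it extends levelwise to stable functors. There it is again the reflection onto polynomial objects. It preserves all colimits and commutes with $\Omega^\infty$. By adjunction, $\Sigma^\infty$ and induction preserve $T_n$-equivalences, and coinduction preserves polynomial functors. By (S), induction and coinduction of stable functors therefore preserve $n$-homogeneity.

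Write $\Omega^\infty\Sigma^\infty=\operatorname{hocolim}_U\Omega^U\Sigma^U$. Lemmas 3.2(c) and 4.1, applied to each $U$ separately, give:

**Corollary 4.2.** *If $N$ has order $\ge n\ge1$, then $N\to\Omega^\infty\Sigma^\infty N$ is a $T_n$-equivalence.*

## 5. A duality theorem

This section supplies the calculation behind both Theorem B and Theorem C. For a finite pointed cell complex $X$, define a stable $G$-functor
$$X^\vee(W)=\mathrm{Nat}(X,\Sigma^\infty S_W).$$
It is covariant in $W$ by extension by zero. Nonequivariant transforms of this kind are studied by Malin and Taggart [MT]. The proof below uses a convex variant of Vassiliev's resolution of discriminants [Va].

Let $E$ be any $G$-representation. For an invariant, locally closed, semialgebraic set $Y$ of positive semidefinite operators on $E$, put
$$X_Y(A)=\{h\in\operatorname{Hom}(E,A):h^*h\in Y\}^+ .$$
Let $Y_m$ and $Y_{\le m}$ be the parts of $Y$ of rank $m$ and of rank at most $m$. Let $\bar Y_m$ be the closure of $\{(p,\operatorname{im}p):p\in Y_m\}$ in $Y^+\times\mathrm{Gr}_m(E)$. Put $\partial\bar Y_m=\bar Y_m\setminus Y_m$, and let $\kappa$ be the tautological bundle.

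Then $X_{Y_{\le m}}$ is obtained from $X_{Y_{\le m-1}}$ by attaching $L_\kappa$ along its restriction to $\partial\bar Y_m$. The characteristic map is $(p,\kappa,i)\mapsto ip^{1/2}$. By (V), $X_Y$ is a finite complex, whose rank $m$ cells come from $Y_m$.

Let $\mathcal A\subset E\setminus0$ be compact, invariant and semialgebraic. Let $C$ be the convex cone generated by the operators $aa^*$ for $a\in\mathcal A$. It is closed, and it is semialgebraic by Carathéodory's theorem. Put
$$I_{\mathcal A}(W)=\{g\in\operatorname{Hom}(E,W):ga\ne0\text{ for all }a\in\mathcal A\}.$$
For $g\in I_{\mathcal A}(W)$ there is a locally uniform constant $c>0$ such that
$$\operatorname{tr}(gpg^*)\ge c\operatorname{tr}p\qquad(p\in C).\tag{2}$$
So $h\mapsto hg^*$ is proper, and defines a natural transformation $X_C\to S_W$.

**Theorem 5.1.** *The resulting map $\Sigma^\infty_+I_{\mathcal A}\to X_C^\vee$ is an equivalence of stable $G$-functors.*

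*Proof.* By restriction we may assume that $W$ is a $G$-representation. Put $N=\operatorname{Hom}(W,E)$ and
$$R=\{(y,p)\in N\times C:py=0\}.$$
Both $X_C$ and $R^+$ are finite complexes, so mapping spectra out of them can be formed levelwise. Define
$$X_C^\vee(W)\to\mathrm{Map}(R^+,\Sigma^\infty S^N),\qquad\eta\mapsto\big((y,p)\mapsto\eta_E(p^{1/2})+y\big).\tag{3}$$

To see that this is well defined, note that $R^+$ is built by attaching the Thom spaces of $\operatorname{Hom}(W,E-\kappa)$ over the pairs $(\bar C_m,\partial\bar C_m)$. By naturality, $\eta_E(p^{1/2})$ comes from $S^{\operatorname{Hom}(W,\kappa)}$. So on each piece the sum in (3) is an orthogonal sum, and is continuous.

On the $m$-th filtration quotient, (3) is the map of relative section spectra over $(\bar C_m,\partial\bar C_m)$ induced by the fibrewise equivalence
$$\Sigma^\infty S^{\operatorname{Hom}(W,\kappa)}\to\mathrm{Map}\big(S^{\operatorname{Hom}(W,E-\kappa)},\Sigma^\infty S^N\big).$$
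Hence (3) is an equivalence.

The composite of (3) with the map of the theorem is adjoint to the pairing $\phi_0(g,y,p)=y+p^{1/2}g^*$. Deform this linearly to
$$\phi_1(g,y,p)=(1+\operatorname{tr}p)(y+g^*).$$
The component of $\phi_s$ in $\operatorname{Hom}(W,\operatorname{im}p)$ is $bg^*$, where $b$ commutes with $p$ and $b\ge p^{1/2}$. By (2), a bound on $\phi_s$ bounds $p$, and then it bounds $y$. So the homotopy extends to one-point compactifications.

Let $\Delta=\{y\in N:y^*\notin I_{\mathcal A}(W)\}$ and $\tilde\Delta=\{(y,p)\in R:\operatorname{tr}p=1\}$. If $p=\sum t_ia_ia_i^*$ with all $t_i>0$, then $py=0$ exactly when all $y^*a_i=0$. So $\tilde\Delta\to\Delta$ is proper, with nonempty convex fibres. By (V), $\tilde\Delta^+\simeq\Delta^+$.

The space $R^+$ is the mapping cone of $\tilde\Delta^+\to S^N$, with cone coordinate $\operatorname{tr}p$. Identify $I_{\mathcal A}(W)$ with $N\setminus\Delta$ by $g\mapsto-g^*$. Then $\phi_1$ is the Alexander duality pairing
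$$(N\setminus\Delta)_+\wedge\mathrm{Cone}(\Delta^+\to S^N)\to S^N.$$
On each $\Phi^K$ its adjoint is an equivalence, by classical Alexander duality. Apply (S). ∎

Take $E=\alpha$ and let $\mathcal A$ be its unit sphere. Then $X_C=S_\alpha$, and we obtain:

**Corollary 5.2.** *For $G$-representations $\alpha,\beta$, the natural map $\Sigma^\infty_+L(\alpha,\beta)\to\mathrm{Nat}(S_\alpha,\Sigma^\infty S_\beta)$ is an equivalence of genuine $G$-spectra.*

## 6. Classification of homogeneous functors

Fix $n\ge1$. The subgroups of $\Pi$ meeting $O_n$ trivially are the graphs $H_\alpha$ of homomorphisms $\alpha\colon H\to O_n$. The objects $\Sigma^\infty_+\Pi/H_\alpha$ are compact generators of $\mathcal C_n$. For $\Theta\in\mathcal C_n$, write $\Theta|_\alpha$ for its restriction to $H_\alpha\cong H$.

By change of universe for free spectra [LMS, II.2], $\mathcal C_n$ is also obtained from pointed $O_n$-free $\Pi$-spaces by inverting the representation spheres of $G$. This defines the orbit functor $(-)/O_n$. Write $S_n=S_{\Bbbk^n}$ and $F^{(n)}=[S_n,F]$, and put
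$$\Lambda\Theta=(S_n\wedge\Theta)/O_n,\qquad\Psi=\Omega^\infty\Lambda.$$
The functor $\Lambda$ preserves colimits. Its right adjoint sends $P$ to $(E_GO_n)_+\wedge P^{(n)}(0)$, and also preserves colimits.

**Lemma 6.1.** *The functor $\Lambda$ is fully faithful, and its values are $n$-homogeneous. For $|\alpha|=n$ we have $(\Lambda\Theta)^{(\alpha)}\simeq S_\alpha\wedge\Theta|_\alpha$.*

*Proof.* Let $|\beta|=n$. By Corollary 5.2,
$$(\Sigma^\infty S_\beta)^{(\alpha)}(V)\simeq S^{\beta V}\wedge\Sigma^\infty_+L(\alpha,\beta),$$
which vanishes for $|\alpha|>n$. Also $S_\beta$ has order $\ge n$. So $\Sigma^\infty S_\beta$ is $n$-homogeneous. Hence so is $\Lambda(\Sigma^\infty_+\Pi/K_\beta)=G_+\wedge_K\Sigma^\infty S_\beta$. By taking shifts and colimits, so is every $\Lambda\Theta$.

Next we show that the unit $\Theta|_\alpha\to(\Lambda\Theta)^{(\alpha)}(0)$ is an equivalence. All constructions commute with restriction. So by (S) it suffices to treat a $G$-representation $\alpha$ and to check on $\Phi^G$. We may take $\Theta=\Sigma^\infty_+\Pi/K_\beta$. If $K=G$, the unit is the map of Corollary 5.2. If $K\neq G$, the source is induced from $K$, and by (S) the target is coinduced from $K$. Then $\Phi^G$ kills both.

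For the last assertion, apply the unit to $S^{nV}\wedge\Theta$. ∎

The map $\mu$ of Lemma 3.2 corepresents maps $F^{(\alpha)}(V)\to\Omega^{\alpha U}F^{(\alpha)}(V\oplus U)$. Using these, define
$$\Theta^\alpha F=\operatorname*{hocolim}_j\Sigma^{-\alpha U_j}\Sigma^\infty F^{(\alpha)}(U_j),\qquad
\Theta^nF=(E_GO_n)_+\wedge\operatorname*{hocolim}_j\Sigma^{-nU_j}\Sigma^\infty F^{(n)}(U_j).$$
Then $(\Theta^nF)|_\alpha\simeq\Theta^\alpha F$. Since $\alpha\ne0$, the representations $\alpha U_j$ exhaust a complete $H$-universe.

**Lemma 6.2.**

(a) *If $F$ is $n$-polynomial and $|\alpha|=n$, then $F^{(\alpha)}(V)\simeq\Omega^\infty(S^{\alpha V}\wedge\Theta^\alpha F)$ for every $H$-representation $V$.*

(b) *For every pointed $F$, we have $\Theta^nF\simeq\Theta^nT_nF\simeq\Theta^nD_nF$.*

*Proof.* (a) By Lemmas 3.2(b) and 4.1, $\mu$ is a $T_n$-equivalence. So $F^{(\alpha)}(V)\to\Omega^{\alpha U}F^{(\alpha)}(V\oplus U)$ is an $H$-equivalence for all $U$ and $V$.

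(b) We have
$$\pi_k^H\Theta^\alpha F=\operatorname{colim}_j\ \pi_0\mathrm{Map}^H_*\big(S^{\alpha U_j+k},F^{(\alpha)}(U_j)\big).$$
Suppose $f$ has order $\ge n+1$. Then $f^{(\alpha)}(U_j)^K$ is $(n+\frac12)d_j(K)$-connected for large $j$. Indeed the cells of $S_\alpha|_K$ have dimension bounded independently of $K$, and $d_j(K')\ge d_j(K)$ for $K'\le K$.

On the other hand, the $K$-fixed set of $S^{\alpha U_j+k}$ has dimension at most $nd_j(K)+k$. So $\Theta^\alpha f$ is an equivalence. Now $(*)$ gives the first equivalence. The second holds because $\Theta^n$ preserves fibre sequences and kills $(n-1)$-polynomial functors. ∎

**Proof of Theorem B.** Call $\Theta\in\mathcal C_n$ *finite* if $\Theta\simeq\Sigma^{-nV}\Sigma^\infty J$, where $V$ is a $G$-representation and $J$ is a finite pointed $\Pi$-complex that is $O_n$-free away from the base point.

The universe $n\mathcal U$ is complete for each $H_\alpha$. So by induction over cells, every span of finite objects comes from a span of such complexes, after enlarging $V$. The finite objects are therefore closed under finite colimits. They are compact and detect equivalences. Hence $\mathcal C_n$ is their Ind-completion.

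*Step 1: a model for $\Psi\Theta$ when $\Theta$ is finite.* Put $N=(S_n\langle V\rangle\wedge J)/O_n$. This is built from suspensions of the functors $G_+\wedge_HS_\alpha\langle V\rangle$, so it has order $\ge n$.

Smash $\mu\colon S^{nV}\wedge S_n\langle V\rangle\to S_n$ with any object of $\mathcal C_n$ and take orbits. The result is a $T_n$-equivalence, because this is true on generators by Lemma 3.2(b). For the object $\Theta$ it is a map $\Sigma^\infty N\to\Lambda\Theta$. Together with Corollary 4.2, we obtain $T_n$-equivalences
$$N\to\Omega^\infty\Sigma^\infty N\to\Psi\Theta.\tag{4}$$
They are natural in $J$. They are compatible with enlarging $V$, since $\mu$ is associative.

*Step 2: $\Psi$ is fully faithful.* By Step 1 and two-out-of-three, the counit $\Sigma^\infty\Psi\Theta\to\Lambda\Theta$ is a $T_n$-equivalence for finite $\Theta$. Passing to filtered colimits gives
$$T_n\Sigma^\infty\Psi\Theta\simeq\Lambda\Theta\qquad\text{for all }\Theta.\tag{5}$$
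Hence $\mathrm{Map}(\Psi\Theta,\Psi\Theta')\simeq\mathrm{Map}(\Lambda\Theta,\Lambda\Theta')\simeq\mathrm{Map}(\Theta,\Theta')$, by Lemma 6.1.

*Step 3: the right adjoint.* Regard $\Psi$ as a functor to pointed $n$-polynomial functors. By (4) it preserves finite colimits of finite objects, since $J\mapsto T_nN$ does. It also preserves filtered colimits. So it preserves all colimits and has a right adjoint $\mathcal R$. For $n$-polynomial $F$, (4) gives
$$\mathrm{Map}(\Sigma^{-nV}\Sigma^\infty J,\mathcal RF)\simeq\mathrm{Map}(N,F)\simeq\mathrm{Map}^\Pi_*(J,F^{(n)}(V)).$$
This is natural in $J$ and compatible with the structure maps as $V$ runs through the $U_j$. So $\mathcal RF\simeq\Theta^nF$.

*Step 4: the layers.* Since $\Psi$ is fully faithful, the counit $\Psi\Theta^nF\to F$ becomes an equivalence after applying $\Theta^n$. By Lemma 6.2(a), it induces an equivalence on $(-)^{(\alpha)}(V)$ for all $H$, $V$ and $|\alpha|=n$. By (1), it induces an equivalence on $D_n$.

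Thus $\Psi\Theta^nF\simeq D_nF$ for $n$-polynomial $F$. In particular every $n$-homogeneous functor is in the image of $\Psi$. For general $F$, apply this to $T_nF$ and use Lemma 6.2(b). ∎

**Corollary 6.3.** *For a $G$-representation $\alpha$ of dimension $n$, we have $\Theta^\alpha F\simeq(T_n\Sigma^\infty F^{(\alpha)})(0)$.*

*Proof.* By Theorem B and Lemma 6.1,
$$T_n(F^{(\alpha)})\simeq(T_nF)^{(\alpha)}\simeq(D_nF)^{(\alpha)}\simeq\Omega^\infty(S_\alpha\wedge\Theta^\alpha F).$$
Also $S_\alpha\wedge\Theta^\alpha F=\Lambda(\Pi_+\wedge_{G_\alpha}\Theta^\alpha F)$. Apply (5) and evaluate at $0$. ∎

## 7. The derivatives of $B_GO$ and $B_GU$

We prove Theorem C. Fix a $G$-representation $\alpha$ with $|\alpha|=n\ge1$, and write $W=V\oplus\alpha$. Let $\mathrm{Herm}(\alpha)$ be the space of self-adjoint operators, and put
$$Q=\{q\in\mathrm{Herm}(\alpha):0\le q\le1\},\qquad Q_1=\{q\in Q:\|q\|=1\}.$$

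### Step 1. Finite-dimensional models for $B^{(\alpha)}$

By the flag description, $B^{(\alpha)}(V)$ is the total fibre of the contravariant diagram $A\mapsto B(V\oplus(\alpha-A))$ on subspaces of $\alpha$. That is, it is the fibre of the restriction from the homotopy limit over all $A$ to the homotopy limit over $A\ne\alpha$. The realizations of these two posets are $Q$ and $Q_1$, with a weighted flag corresponding to $q=\sum t_s\mathrm{pr}_{\alpha-A_s}$. Both are $G$-contractible, so constant diagrams have trivial total fibre.

Consider the map of diagrams
$$B(V\oplus(\alpha-A))\to\{(P,i):P\in B(W),\ i\in L(A,P)\},\qquad P'\mapsto(P'\oplus A,\mathrm{incl}).$$
It is an equivalence for the stabilizer of each $A$. Indeed, $(P,i)\mapsto P-iA$ has equivariantly contractible fibres, and the composite is an inclusion of Grassmannians of complete universes.

The target fibres over the constant diagram $B(W)$, with fibre $L(A,W)$. So $B^{(\alpha)}(V)$ is the total fibre of $A\mapsto L(A,W)$, naturally in $V$. We may replace $L(A,W)$ by the equivalent space of linear maps $\alpha\to W$ that are injective on $A$.

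The homotopy limit over all $A$ is now
$$I(W)=\{f\colon Q\to\operatorname{Hom}(\alpha,W)\text{ continuous}:\ f(q)\text{ is injective on }\ker q\text{ for all }q\}.$$
The homotopy limit over $A\neq\alpha$ is the analogous space of maps on $Q_1$. By conical extension, it is equivalent to the space $I'(W)$ of maps on $Q$ with the condition imposed only for $q\in Q_1$. Thus $B^{(\alpha)}(V)$ is the homotopy fibre of $I(W)\subset I'(W)$ over the constant map at the inclusion $\alpha\subset W$.

Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$ on $\mathrm{Herm}(\alpha)$, with an invariant inner product. Let $\delta_q\in\mathcal P_d^*$ be evaluation at $q$. Put $E_d=\mathcal P_d^*\otimes_{\mathbb R}\alpha$ and
$$\mathcal A_d=\{\delta_q\otimes v:q\in Q,\ v\in\ker q,\ \|v\|=1\}.$$
Define $\mathcal A'_d$ in the same way, using $q\in Q_1$.

Then $I_d=I_{\mathcal A_d}$ and $I'_d=I_{\mathcal A'_d}$ consist of the polynomial maps of degree at most $d$ in $I$ and $I'$. The spaces $I(W)$ and $I'(W)$ are open in a Banach space. By Weierstrass approximation and averaging, polynomial maps are dense in each fixed subspace. An open subset of a Banach space is weakly equivalent to the colimit of its intersections with an increasing sequence of finite-dimensional subspaces with dense union. Hence
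$$B^{(\alpha)}\simeq\operatorname*{hocolim}_dF_d,\qquad F_d(V)=\mathrm{hofib}\big(I_d(W)\to I'_d(W)\big).\tag{6}$$

Fix $d\ge n$. Let $C'\subset C$ be the cones of $\mathcal A'_d\subset\mathcal A_d$, and put $Y=C\setminus C'$. Theorem 5.1 gives
$$\mathrm{fib}(\Sigma^\infty_+I_d\to\Sigma^\infty_+I'_d)\simeq X_Y^\vee.\tag{7}$$

### Step 2. The part of $Y$ of rank at most $n$

An element of $C$ has the form $\sum_i\delta_{q_i}\delta_{q_i}^*\otimes p_i$. Here the $q_i\in Q$ are distinct, the $p_i$ are nonzero positive semidefinite operators on $\alpha$, and $q_ip_i=0$. We regard it as an operator-valued measure on $Q$, with mass $p_i$ at $q_i$.

Any $n+1$ distinct functionals $\delta_q$ are linearly independent. So an element of rank at most $n$ has at most $n$ atoms, and its rank is $\sum\operatorname{rank}p_i$. It determines the moments of the measure up to degree $2d$, and hence the measure.

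Therefore $C_{\le n}$ is the space of such measures of total rank at most $n$. Its topology is the weak topology, since measures of bounded mass form a compact set. In particular it is independent of $d$. The subspace $Y_{\le n}$ consists of the measures whose *inner part*, meaning the part supported off $Q_1$, is nonzero.

Stratify $Y_{\le n}$ by three numbers:

- the total rank $m$;
- the total rank $m'$ of the inner part;
- the rank $b$ of the sum of the masses of the inner part.

When $m$ is fixed, the atoms vary continuously if counted with multiplicity $\operatorname{rank}p_i$. Indeed, the rank near each limiting atom cannot be smaller than the rank of that atom, and the total is constant. So $m'$ is lower semicontinuous when $m$ is fixed, and the inner part varies continuously when $(m,m')$ is fixed. Thus the lexicographic order on $(m,m',b)$ gives a filtration by closed semialgebraic subsets. Its top stratum $Y^\circ$ is given by $b=n$.

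*Strata with $b<n$ contribute nothing.* Let $Y'$ be such a stratum. Identify $Q\setminus Q_1$ with the cone of all positive semidefinite operators by $q\mapsto q/(1-\|q\|)$. This preserves kernels. Let $e\ne0$ be the projection onto the kernel of the sum of the inner masses. It is continuous on $Y'$.

Move every inner atom by $q_i\mapsto q_i+te$. The atoms stay distinct, and the equations $q_ip_i=0$ persist. This gives a $G$-map $Y'\times[0,\infty)\to Y'$ extending the identity. It is proper. If a sequence of images converges, then $t$ is bounded because $q_i+te\ge te$, and translating back gives a convergent subsequence.

By homotopy invariance of $G$-vector bundles, this map lifts isometrically to $\kappa$. It therefore contracts $X_{Y'}(A)=\{(p,i):p\in Y',\ i\in L(\kappa_p,A)\}^+$, naturally in $A$.

On $Y^\circ$, summation identifies $\kappa=\bigoplus\delta_{q_i}\otimes\operatorname{im}p_i$ with the constant bundle $\alpha$. We conclude that
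$$X_{Y_{\le n-1}}\simeq*,\qquad X_{Y_{\le n}}\simeq(Y^\circ)^+\wedge L(\alpha,-)_+.\tag{8}$$

### Step 3. The top stratum

We claim that
$$(Y^\circ)^+\simeq S^{\mathrm{Herm}(\alpha)}\wedge L_\alpha.\tag{9}$$

On $Y^\circ$ all atoms are inner, and we keep the cone coordinates. The total mass $p=\sum p_i$ is positive definite. Replace $p_i$ by $p^{-1/2}p_ip^{-1/2}$ and $q_i$ by $p^{1/2}q_ip^{1/2}$. The new masses sum to $1$ and their ranks sum to $n$, so they are mutually orthogonal projections.

Using $\log p$ as a coordinate, we get $Y^\circ\cong\mathrm{Herm}(\alpha)\times M$. Here $M$ is the space of orthogonal decompositions $\alpha=\bigoplus\alpha_i$, labelled by distinct operators $q_i\ge0$ with $q_i\alpha_i=0$. Summands merge when their labels collide.

Let $\mathcal D$ be the realization of the topological poset of all orthogonal decompositions of $\alpha$. Let $\mathcal D'$ be the realization of the subposet of proper ones. Then $\mathcal D$ is the cone on $\mathcal D'$, so $L_\alpha=\mathcal D/\mathcal D'$. For $x\in\mathcal D$, let $\mathfrak d(x)$ be the coarsest decomposition in the chain carrying $x$.

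Let $\tilde M\subset\mathcal D\times M$ be the closed semialgebraic set of pairs in which $\mathfrak d(x)$ refines the labelled decomposition. The projection $\tilde M\to M$ is proper. Each fibre is the realization of the poset of refinements of one decomposition, and so is an equivariant cone. By (V), $\tilde M^+\simeq M^+$.

The fibre of $\tilde M\to\mathcal D$ over $x$ is
$$\prod_{A\in\mathfrak d(x)}\{q_A\ge0:q_AA=0\}.$$
This is a point if $x\notin\mathcal D'$. So if $\tilde M'$ is the preimage of $\mathcal D'$, then $\tilde M^+/\tilde M'^+\cong L_\alpha$.

Stratify $\tilde M'$ by the number of summands of $\mathfrak d(x)$. On each stratum, $q_A\mapsto q_A+t\,\mathrm{pr}_{\alpha-A}$ is a proper flow, which contracts the one-point compactification. So $\tilde M'^+$ is $G$-contractible. This proves (9).

### Step 4. Conclusion

By (8), $X_Y$ is equivalent to a finite complex with cells of rank at least $n$. A cell $G\times_KL(A,-)\times D^k$ contributes to $X_Y^\vee$ the $k$-fold desuspension of the functor coinduced from $\Sigma^\infty S_A$. This functor is $|A|$-homogeneous. Hence
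$$T_nX_Y^\vee\simeq X_{Y_{\le n}}^\vee\simeq\mathrm{Map}\big(S^{\mathrm{Herm}(\alpha)}\wedge L_\alpha,\ \Sigma^\infty S_\alpha\big).\tag{10}$$

We next compare this with $F_d$. The complement of $I_d(W)^K$ in $\operatorname{Hom}_K(E_d,W)$ is the union of the subspaces $\{g:gp=0\}$ for $0\ne p\in C^K$. (If $ga=0$, average $aa^*$ over $K$.) These subspaces have codimension $\langle\operatorname{im}p,W\rangle_K$, and they form a semialgebraic family of dimension at most $\dim C$. By Lemma 3.1(b) and general position, $I_d\to*$ has order $\ge1$. The same holds for $I'_d$. In particular, their fixed point spaces are simply connected for large $j$ in the definition of order.

By the cell structure above, (S) and Lemma 3.1(b), the spectrum $\Phi^KX_Y^\vee(W)$ is $(n-\epsilon)d_j(K)$-connective in the same range. By (7) and the relative Hurewicz theorem, $I_d\to I'_d$ has order $\ge n$.

By the Blakers–Massey theorem, the map from $\Sigma F_d(V)$ to the cofibre of $I_d(W)\to I'_d(W)$ therefore has order $\ge n+1$. Thus
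$$T_n\Sigma^\infty F_d(V)\simeq T_nX_Y^\vee(V\oplus\alpha).$$

These equivalences are natural in $d$. The projection $\pi\colon E_{d+1}\to E_d$ acts by $g\mapsto g\pi$ and $h\mapsto h\pi^*$, and these maps are compatible with the pairing $hg^*$. By Step 2, it induces an isomorphism on $X_{Y_{\le n}}$. Corollary 6.3, (6) and (10) now give
$$\Theta^\alpha B\simeq\mathrm{Map}\big(S^{\mathrm{Herm}(\alpha)}\wedge L_\alpha,\ \Sigma^\infty S^{\operatorname{Hom}(\alpha,\alpha)}\big)\simeq\mathrm{Map}(L_\alpha,\Sigma^\infty S^{\mathrm{Ad}_\alpha}),$$
because $\operatorname{Hom}(\alpha,\alpha)=\mathrm{Herm}(\alpha)\oplus\mathrm{Ad}_\alpha$.

Finally, apply this result to the group $\Pi$ and its representation $\Bbbk^n$. Include $\mathcal U$ in a complete $\Pi$-universe. This induces a map from $\Theta^nB$ to the $\Pi$-spectrum just computed. It is an equivalence on each graph subgroup, since both universes are complete there. This proves Theorem C. ∎

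**Example.** Suppose $G$ preserves no proper orthogonal decomposition of $\alpha$. Then $L_\alpha^G=S^0$, so $\Phi^G\Theta^\alpha B$ is a sphere. This applies to the standard 6-dimensional complex representation of $\Sigma_7$. The underlying spectrum is contractible in this case, because the nonequivariant derivatives of $BU(-)$ vanish in degrees that are not prime powers [A]. So the equivariant tower has layers that are invisible nonequivariantly.

## 8. Convergence

We prove Theorem D. The hypothesis passes to subgroups, so it suffices to treat $G$-fixed points. Fix $V$, and put $c_n=(r-1)(n+1)+1$.

Let $y$ be a continuous functor on $G$-representations and equivariant isometric embeddings, with values in pointed spaces or in spectra. Define
$$t(y)=\operatorname*{hocolim}_j\mathrm{Nat}\big(Z_n(U_j)^G,\ y(V\oplus-)\big).$$
There is a natural map $y(V)\to t(y)$. The functor $t$ preserves finite limits and filtered colimits, and commutes with $\Omega^\infty$.

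Let $\tilde E$ be a pointed $G$-complex with $\tilde E^G=S^0$ and all other fixed sets contractible. For a pointed $G$-functor $F$, induction over cells gives $t(F^G)\simeq T_n(\tilde E\wedge F)(V)^G$. Smashing with $\tilde E$ preserves $T_n$-equivalences, since its right adjoint preserves polynomial functors. Hence
$$t(\bar B^G)\simeq t\big((T_n\bar B)^G\big).\tag{11}$$

Call a space-valued functor $y$ *good* if $y(V)$ and $t(y)$ are simply connected and $y(V)\to t(y)$ is $c_n$-connected. Filtered colimits of good functors are good. In a fibre sequence, if the fibre and base are good, so is the total functor.

Let $\mathcal K$ be the class of spectrum-valued functors generated under colimits and extensions by
$$\Sigma^i\Sigma^\infty S^{\operatorname{Hom}_G(\gamma,-)},\qquad\gamma\ne0,\quad i\ge1-|\gamma|.$$

*Claim 1: $\Omega^\infty y$ is good for $y\in\mathcal K$.* A generator $y$ is the fixed point functor of the $|\gamma|$-homogeneous functor $\Sigma^i\tilde E\wedge\Sigma^\infty S_\gamma$. So $y(V)\simeq t(y)$ if $|\gamma|\le n$, and $t(y)=0$ otherwise. Also $y(V)$ is $((r-1)|\gamma|+1)$-connective. Thus $y(V)$ and $t(y)$ are 2-connective, and the fibre of $y(V)\to t(y)$ is $c_n$-connective. These properties pass to colimits and extensions.

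*Claim 2: $(T_n\bar B)^G$ is good.* We have $T_0\bar B\simeq*$, and $\bar B$ has the same derivatives as $B$.

Let $\beta$ be a $K$-representation of dimension $k$. A chain of proper decompositions of $\beta$ has at most $k-1$ terms. The chains form finitely many orbits of the isometry group of $\beta$, and the tangent spaces of these orbits are quotients of $\mathrm{Ad}_\beta$. So $\dim L_\beta^K\le\dim\mathrm{Ad}_\beta^K+k-1$.

By Theorem C and (S), $\Theta^kB$ is therefore built from cells $\Sigma^i\Sigma^\infty_+(G\times O_k)/K_\beta$ with $i\ge1-k$. By the natural tom Dieck splitting [LMS, V.11], such a cell contributes to $(\Lambda\Theta^kB)^G$ the functor
$$\bigoplus_{(K')\le K}\Sigma^i\big(\Sigma^\infty S^{\operatorname{Hom}_{K'}(\beta,-)}\big)_{hW_KK'}.$$
Since $\operatorname{Hom}_{K'}(\beta,-)=\operatorname{Hom}_G(\mathrm{Ind}_{K'}^G\beta,-)$, this functor lies in $\mathcal K$. So every layer is good, which proves the claim. The same formula shows that $D_k\bar B(V)^G$ is $((r-1)k+1)$-connective.

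*Claim 3: $\bar B^G$ is good.* For irreducible $\lambda$ there are fibre sequences
$$L(U,-\oplus U)^G\to L(U\oplus\lambda,-\oplus U\oplus\lambda)^G\to L(\lambda,-\oplus U\oplus\lambda)^G.$$
The base has the form $y=S^{\operatorname{Hom}_G(\lambda,-)\oplus\mathbb R^i}$. So it suffices to show that such a $y$ is good.

As in [BE], we use the Goodwillie tower of the identity [G, J]. For an $s$-connected space $X$ with $s\ge1$, the map $X\to P_lX$ is $((l+1)s+1)$-connected. The $l$-th layer is $\Omega^\infty(\partial_l\wedge X^{\wedge l})_{h\Sigma_l}$, where $\partial_l$ is $(1-l)$-connective.

Each layer evaluated on $y$ is thus $\Omega^\infty$ of a member of $\mathcal K$, with $\gamma=\lambda^{\oplus l}$. So $P_ly$ is good. For large $l$, the count in Lemma 4.1 gives $t(y)\simeq t(P_ly)$, and $y(V)\to P_ly(V)$ is $c_n$-connected. So $y$ is good.

By (11) and Claims 2 and 3, the map $\bar B(V)^G\to T_n\bar B(V)^G$ is $(c_n-1)$-connected for every $n$. For $m>n$, the map $T_m\bar B(V)^G\to T_n\bar B(V)^G$ is $c_n$-connected, by the estimate on the layers. Taking $m$ large proves Theorem D. ∎

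### Equivariant vector bundles

Let $G$ be finite, and let $\xi$ be a $G$-vector bundle over a finite $G$-complex $M$. A point of $\Gamma(M;\bar B(\xi))^G$ is represented by an embedding $M\times U\to\xi\oplus U$. Taking complements, this is the space of $G$-vector bundles $\xi'$ equipped with a stable isomorphism $\xi'\oplus U\cong\xi\oplus U$. Theorems B, C and D, applied over each cell of $M$, give the following.

**Corollary 8.1.** *Suppose each fibre $\xi_x$ satisfies the hypothesis of Theorem D for the group $G_x$. Then the space of $G$-vector bundles with a stable isomorphism to $\xi$ is the limit of a tower whose $n$-th layer is*
$$\Gamma\Big(M;\ \Omega^\infty\big(\big((E_GO_n)_+\wedge S^{n\xi}\wedge\mathrm{Map}(L_n,\Sigma^\infty S^{\mathrm{Ad}_n})\big)/O_n\big)\Big)^G .$$
*The map to the $n$-th stage is a bijection on path components when $\dim M\le(r-1)(n+1)$.*

This extends to equivariant bundles the tower on which the enumerations of Hu [H] are based.

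## References

[A] G. Arone, *The Weiss derivatives of BO(−) and BU(−)*, Topology 41 (2002).

[BE] D. Barnes and R. Eldred, *Comparing the orthogonal and homotopy functor calculi*, arXiv:1505.05458.

[BH] P. Bhattacharya and Y. Hu, *Equivariant Weiss calculus*, arXiv:2410.12087.

[G] T. Goodwillie, *Calculus II*, K-Theory 5 (1992); *Calculus III*, Geom. Topol. 7 (2003).

[H] Y. Hu, *Metastable complex vector bundles over complex projective spaces*, arXiv:2202.11800.

[I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).

[J] B. Johnson, *The derivatives of homotopy theory*, Trans. Amer. Math. Soc. 347 (1995).

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213 (1986).

[M] J. P. May et al., *Equivariant Homotopy and Cohomology Theory*, CBMS 91 (1996).

[MT] C. Malin and N. Taggart, *Koszul duality and a classification of stable Weiss towers*, arXiv:2409.01335.

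[PS] D. H. Park and D. Y. Suh, *Linear embeddings of semialgebraic G-spaces*, Math. Z. 242 (2002); *The equivariant Whitehead groups of semialgebraic G-sets*, Osaka J. Math. 40 (2003).

[Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957).

[Ta] N. Taggart, *Unitary functor calculus with reality*, arXiv:2004.14886.

[Ty] P. Tynan, *Equivariant Weiss calculus and loop spaces of Stiefel manifolds*, arXiv:1702.02928.

[Va] V. A. Vassiliev, *Complements of Discriminants of Smooth Maps*, Transl. Math. Monogr. 98 (1992).

[W] M. Weiss, *Orthogonal calculus*, Trans. Amer. Math. Soc. 347 (1995); erratum, ibid. 350 (1998).

[Y] E. Yavuz, *$C_2$-equivariant orthogonal calculus*, arXiv:2501.14077.
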